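# Receipts and Cooperation in Large Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a large market, a cheater can outrun word of mouth. This paper shows that the problem disappears if partners can exchange one cheap-talk message after they trade. For any two-player stage game, an outcome that Nash reversion strictly enforces under public monitoring is eventually played in every match of a perfect Bayesian equilibrium, at the same discount factor, provided traders have enough potential partners. A Nash-threat folk theorem follows in which the required patience is independent of market size. No record-keeper, mediator, or correlation device is used. Under uniform matching the start-up delay is logarithmic in market size, and this order is optimal. Without the closing message, play in large markets is nearly myopic at every date.

## 1 Introduction

A seller who cheats one buyer is disciplined only if her later buyers find out. In a large market they find out slowly, because the number of people who know can at most double with each round of meetings. Theories of community enforcement respond in one of two ways. Either traders are assumed to grow more patient as the market grows, or an outside institution is assumed to attach an honest record to each trader.

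Ali and Miller (2020) identify a second difficulty: those who know may prefer not to tell. When both sides of a trade can cheat, permanently ostracizing cheaters supports no more trade than bilateral enforcement. The two difficulties lead to a question that goes back to Kandori (1992): *can traders of fixed patience, in a market of any size, produce reliable records using nothing but talk?*

**Model and Results:** I study a discrete-time random matching market with an arbitrary two-player stage game. Traders recognize their partners and observe only their own matches. Messages are costless and unverifiable. The answer turns on when partners can talk:

> *If partners talk only before they trade, every equilibrium of a large market is nearly myopic at every date. If they can also talk afterward, then at the same discount factor the market can permanently reach any outcome that Nash reversion strictly enforces under public monitoring.*

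The idea is to have honest traders carry good news, so that bad news need not chase cheaters. Everyone except Ann learns a list of passwords about Ann. If she treats Bob well today, he tells her today's password as they part. Tomorrow she repeats it to Carol, who recognizes it. The password is a receipt that Ann cannot forge, and it reaches her next partner exactly as fast as she does. Distributing the lists takes time, but it can be done before the conduct that they certify.

The difficulty is to make all this voluntary. Bob must be willing to withhold a receipt, although he may meet Ann again and punishing her is costly. The lists must be relayed by traders who can corrupt or leak them. Traders must also know when to start trusting one another, although no date guarantees that the lists have arrived. The construction makes each trader's messages irrelevant to her own future matches. It also gives her a proof that the lists have arrived, which she can show to every later partner.

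In the Ali–Miller trading game with two-sided moral hazard, receipts approach the highest volume of trade possible under any monitoring technology. Talk before trade supports a vanishing volume, even when moral hazard is one-sided. The positive result concerns the long run: at a fixed discount factor, no equilibrium can avoid a start-up delay.

**Related Literature:** Kandori (1992) and Okuno-Fujiwara and Postlewaite (1995) obtain cooperation independently of population size by assuming honestly updated labels. Takahashi (2010) and Clark, Fudenberg, and Wolitzky (2021) study weaker exogenous records. Pei (2024) lets players erase signals from their records. Here the traders create the records and are free to fabricate them.

Without records, Kandori (1992), Ellison (1994), Deb (2020), and Deb, Sugaya, and Wolitzky (2020) obtain cooperation or folk theorems with a level of patience that depends on population size. The closest paper is Sugaya and Wolitzky (2021). They show that cheap talk sustains cooperation in an $N$-player matching prisoner's dilemma, even with some bad types, when $(1-\delta)\log N\to0$. I have no bad types, but hold $\delta$ fixed and allow any stage game. I borrow their device of spreading information along chains of meetings that avoid a given player, and their observation that this takes logarithmic time. My first negative result adapts the counting argument familiar from their work and Kandori's.

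Wolitzky (2015) shows when cheap talk or physical tokens replicate public monitoring on a network, with messages able to cross the network between plays. Here a message moves one link per trade. Receipts serve as memory in the way that money does in Kocherlakota (1998), but are not physical objects.

Several other ingredients are borrowed. Signing a statement by revealing a prearranged secret follows Lamport (1979), and random authentication keys appear in Deb (2020) and Laclau, Renou, and Venel (2024). Jointly controlled lotteries are from Aumann and Maschler (1995). Punishment is temporary for the reason identified by Ali and Miller (2016): a trader who has been cheated by everyone must still have something to lose.

## 2 Model

### 2.1 The Setting

There are $N\ge4$ traders with a common discount factor $\delta\in(0,1)$. At each date $t=1,2,\ldots$ they are paired by a perfect matching $m_t$, drawn independently and identically across dates. Trader $i$'s partner is $m_t(i)$. Each trader has $n$ potential partners and meets each with probability $1/n$. The network of potential partners remains connected when any one trader is deleted.

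The leading cases, called *complete markets*, are uniform matching within one population ($n=N-1$) and uniform matching between $n$ buyers and $n$ sellers ($N=2n$). A trader observes her partner's identity and everything in her own match, and nothing else. Traders can randomize privately and independently.

**Trading Stage:** Partners occupy roles $\rho\in\{1,2\}$. Roles are either permanent, as for buyers and sellers, or assigned by a fair coin at the start of each match. The partners simultaneously choose actions from compact metric spaces $X_1,X_2$ and receive continuous payoffs $\pi_1,\pi_2$. Fix a possibly mixed Nash equilibrium $e$ of this game, and normalize $\pi_1(e)=\pi_2(e)=0$. Let $\Delta$ be the difference between the largest and smallest stage payoffs.

The running example is Ali and Miller's *trading game*, with permanent roles. The buyer pays $p\in[0,\bar q]$, the seller delivers quality $q\in[0,\bar q]$, and their payoffs are $q-p$ and $p-c(q)$. The cost $c$ is continuous, increasing, and strictly convex, with $c(0)=c'(0)=0$. Here $e$ is no trade.

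**Communication Stage:** Before trading, the partners exchange two rounds of simultaneous messages. After observing both actions, they exchange one more, the *closing round*. A message is a number in $[0,1]$. Every uncountable standard Borel space is isomorphic to $[0,1]$, so I describe messages as lists, and every number is read as a list of the required form.

### 2.2 Solution Concept

The negative results apply to all Nash equilibria. The positive result constructs a *perfect Bayesian equilibrium*. This is a measurable strategy profile $\sigma$, together with a measurable assignment to each private history of a belief over the full histories consistent with it, such that:

1. Each trader's continuation strategy is optimal at every private history, given her belief.
2. Her initial belief is derived from the prior. After every private history and every move of her own, her next belief is a version of the conditional distribution given her next observation, computed from her current belief and $\sigma_{-i}$.

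Bayes' rule therefore applies off the equilibrium path as well as on it.

## 3 Negative Results for Large Markets

Define trader $i$'s *temptation* $\gamma_{it}$ as the most she could add to her expected date-$t$ stage payoff by replacing her action with a function of that action and her private history. In the trading game, a buyer's temptation is his expected payment and a seller's is her expected cost. Small temptations thus mean little trade.

**Proposition 1.**

*(i) Suppose there is no closing round. Allow any finite number of rounds before trade, and any correlated private signals before date 1 that are independent of the matchings. In every Nash equilibrium, for all $i$ and $t$,*
$$\gamma_{it}\le \Delta\sum_{k\ge1}\delta^k\min\{1,\,2^k/n\}.$$

*(ii) In a complete market as in Section 2, with the closing round, every Nash equilibrium satisfies*
$$\gamma_{it}\le 2\Delta\sum_{k\ge1}\delta^k\min\{1,\,4^{t+k}/n\}.$$

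The proof is in Appendix B. For fixed $\delta$, the first bound vanishes as $n\to\infty$, uniformly over dates. Without a closing round, a cheater leaves a match knowing everything she would have known had she behaved. She can pass as honest until she meets someone influenced by her victim. The argument uses only her own incentives, so it also applies when the others are forced to report truthfully, and to the last mover in a sequential trade.

The second bound vanishes for $t\le(\frac12-\varepsilon)\log_2 n$. Before then, her current and next partners are unlikely to have heard from any common source, so they share no secret with which to test her.

## 4 Positive Results for Talk After Trade

A *target* is a finitely supported distribution $\alpha$ over action profiles with $v_\rho:=\pi_\rho(\alpha)>0$ for both roles. Let $g_\rho$ be the largest one-shot gain that role $\rho$ can obtain by deviating from a profile in its support. Let $\bar v_\rho=v_\rho$ if roles are permanent, and $\bar v_\rho=(v_1+v_2)/2$ otherwise.

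The benchmark is public monitoring, where any deviation can be met by permanent reversion to $e$, as in Friedman (1971). This threat strictly enforces $\alpha$ if
$$g_\rho<\frac{\delta}{1-\delta}\,\bar v_\rho\qquad(\rho=1,2).\tag{Public IC}$$

Say that an equilibrium *establishes* $\alpha$ if, for some integer $M$, it has three properties:

1. On the path, every match plays $\alpha$ or $e$, and every match plays $\alpha$ from a random date $T$ onward. The mean of $T$ is finite, and is at most $44\ln N+14$ in a complete market.
2. If traders deviate only in the trading stage, then from $T$ onward a match plays $\alpha$ unless one of the partners departed from $\alpha$, when called on to play it, in the last $M$ dates.
3. After any history, all matches almost surely return permanently to $\alpha$.

**Proposition 2.** *Fix a stage game and a target $\alpha$.*

*(i) If $\delta$ satisfies (Public IC), there is $n_0$ such that every market with $n\ge n_0$ has a perfect Bayesian equilibrium that establishes $\alpha$.*

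*(ii) There is $\bar\delta<1$ such that, for all $\delta\ge\bar\delta$, every market has a perfect Bayesian equilibrium that establishes $\alpha$.*

*Neither $n_0$ nor $\bar\delta$ depends on $N$ or on the network.*

For example, take a prisoner's dilemma in which mutual cooperation pays $1$, mutual defection pays $0$, and defecting on a cooperator pays $1+g$. Every sufficiently large complete market reaches full cooperation if $\delta>g/(1+g)$, which is the threshold for two players who meet each other every period.

The proposition also covers payoffs evaluated at date 1. By property 1, the average discounted payoff lies between $(1-(1-\delta)\mathbb E T)\bar v_\rho$ and $\bar v_\rho$. In complete markets it therefore converges to the target payoff whenever $(1-\delta)\log N\to0$.

In the trading game the long-run result is sharp. Suppose $q^*\in(0,\bar q)$ solves $c(q)/q=\delta^2$.

**Corollary.** *Every quality $q\in(0,q^*)$ can be established at some price once $n$ is large enough. Under any monitoring and communication technology, no Nash equilibrium has average discounted expected quality above $q^*$ from any date onward.*

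*Proof.* Choose $p$ with $c(q)/\delta<p<\delta q$. These two inequalities are (Public IC).

For the converse, let $Q_t,P_t,C_t$ be the average discounted expected quality, payment, and cost per match from date $t$ onward. A buyer who stops paying at $t$ still receives that date's quality, and at least zero afterward. Summing over buyers gives $P_t\le\delta Q_{t+1}$. Likewise $C_t\le\delta P_{t+1}$. By convexity, $c(Q_t)\le C_t\le\delta^2Q_{t+2}$. Hence $Q=\sup_tQ_t$ satisfies $c(Q)\le\delta^2Q$, so $Q\le q^*$. ∎

I now define the strategy profile $\sigma$. Fix $M\ge1$, and let $W_t=\{r\ge1:t-M\le r<t\}$ be the last $M$ dates.

**Passwords:** A *label* specifies a subject $j$, an author $a\ne j$, a claim, and a date $u$ on which it is to be used. There are two kinds:

- A *meeting label* $(j,a,r,b,u)$, with $r\le u$, carries the claim "$a$ met $b$ at date $r$."
- A *receipt label* $(j,a,r,u)$, with $r<u\le r+M$, carries the claim "$j$ did not cheat $a$ at date $r$."

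At the outset, each trader privately draws an independent uniform number, or *word*, for every label of which she is not the subject. The author's draw is the label's *password*. The other draws are decoys, which let a trader who lacks a password still send something.

Trader $k$ keeps two collections of finite sets of words. Her *book* has an entry $B_k(\lambda)$ for each label $\lambda$ whose subject is not $k$, initially containing her own draw. Her *bulletin* has an entry $P_k(\lambda)$ for each meeting label, initially empty. On meeting $b$ at date $r$, she posts in her bulletin the passwords of all labels $(j,k,r,b,u)$. Book entries are kept from their subjects, whereas bulletins go to everyone. A claim is authenticated when the same word appears in both.

A *schedule* is a finite sequence of matchings that each have positive probability. A *chain* from $a$ to $k$ is a sequence of meetings, at strictly increasing dates, leading from $a$ to $k$. A schedule is *connected* if, for all distinct $a,k,j$, it contains a chain from $a$ to $k$ that avoids $j$. Let $\tau$ be the first date at which the realized schedule is connected.

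**Behavior in a Match:** When $k$ meets $\ell$ at date $t$, she proceeds as follows.

*Step 1 (first round).* She sends her bulletin, and her book entries for all subjects other than $k$ and $\ell$. The message format requires a nonempty finite set for each such book entry and has no place for the other entries. She adds what she receives to her book and bulletin. For each $r\in W_t$, she also shows the word she was handed at date $r$ for use at $t$.

She is then *willing* if three conditions hold:

- **(a)** There is a connected schedule $(m'_1,\ldots,m'_s)$, with $s\le t$, that agrees with her own partners and satisfies $B_k(\lambda)\cap P_k(\lambda)\neq\emptyset$ for every $\lambda=(\ell,a,r,m'_r(a),t)$ with $a\notin\{k,\ell\}$ and $r\le s$.
- **(b)** For each $r\in W_t$ at which they were partners, she did not record $\ell$ as cheating. For every other $r\in W_t$, the word that $\ell$ showed lies in $B_k(\ell,a,r,t)$ for some $a$.
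- **(c)** She did not record herself as cheating at any date in $W_t$, and she showed the word she was handed for every $r\in W_t$ at which her partner was not $\ell$.

*Step 2 (second round).* She says "yes" if she is willing and "no" otherwise, and announces a fresh uniform number. The sum of the two numbers modulo 1 selects an action profile with distribution $\alpha$.

*Step 3 (trade).* The match is *on* for her if she is willing and both said yes. In that case she plays her part of the selected profile, and records as cheating either partner who departs from it. Otherwise she plays her part of $e$ and records nothing.

*Step 4 (closing round).* She hands $\ell$ the passwords of $(\ell,k,t,u)$ for $u=t+1,\ldots,t+M$. If she recorded $\ell$ as cheating, she hands over $M$ fresh random words instead.

Say that a trader *cheated* if she recorded herself as cheating. A trader who follows $\sigma$ never cheats.

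Two features of these rules do most of the work. First, condition (b) never consults a receipt that $k$ herself issued, because she uses her own memory for those dates. Pardoning or framing $\ell$ can therefore change only his matches with other people.

Second, condition (a) asks for authenticated evidence that the books have had time to reach everyone. A trader cooperates only if she expects her next partners to cooperate, and they need the same assurance about theirs. Small doubts could unravel this, as in Rubinstein (1989). Here the evidence that convinces one partner comes with the evidence needed to convince all later ones.

The following lemma, proved in Appendix A, shows that these features survive arbitrary deviations.

**Lemma 1.** *There are beliefs, updated as in Section 2.2, with the following properties. Take any private history of any trader $i$, at date $t$, and let the others follow $\sigma$. Then almost surely, whatever $i$ does:*

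1. *At every date, $i$ is willing if her partner is, and the match is on for both partners or for neither.*
2. *For each date $u$ whose Step 1 lies ahead, there is an event $E_u$ that does not depend on $i$'s strategy. Her partner at $u$ is willing only if $E_u$ holds and neither of them cheated in $W_u$. These conditions suffice if $i$ follows Step 1 at date $u$.*
3. *If the current Step 1 is complete and her partner is willing, then $E_u$ holds for all $u>t$.*
4. *At most $2M$ other traders have cheated at date $t-M$ or later.*

**Proof of Proposition 2.** I first show that $\sigma$, with these beliefs, is an equilibrium whenever
$$g_\rho\le\theta\sum_{k=1}^M\delta^k\,\bar v_\rho\quad(\rho=1,2),\qquad\text{where }\theta=\frac{\max\{1,n-2M\}}{n}.\tag{Receipt IC}$$
Payoffs are bounded and discounted, and beliefs are updated by Bayes' rule after every move. It therefore suffices to rule out one-shot deviations.

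Suppose $i$ follows $\sigma$ after date $t$. By parts 1 and 2 of Lemma 1, her match at date $u>t$ plays $\alpha$ if $E_u$ holds and neither partner cheated in $W_u$. Otherwise it plays $e$. She cannot affect $E_u$, and nobody else will cheat from now on. Hence *her moves at date $t$ affect her later payoffs only through whether she cheats at $t$.*

*Trading Incentives:* If the match is not on, her partner plays $e$ and no action counts as cheating. Playing $e$ is optimal.

If the match is on, her partner plays his part of the selected profile. Cheating gains at most $g_\rho$, yields zero at the next $M$ dates, and has no later effect. If she complies, then by part 3 she plays $\alpha$ at those dates with every partner who has not cheated at date $t-M$ or later. Her current partner is one such trader, because he is willing. By part 4, at least $n-2M$ of her potential partners are. She thus meets one with probability at least $\theta$ at each date, and (Receipt IC) makes compliance optimal.

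*Communication Incentives:* Her closing message does not affect her payoffs.

In Step 2 her number is irrelevant, since her partner's is uniform. If her partner is unwilling, he says no and her announcement is irrelevant too. If he is willing, then so is she, and yes yields $v_\rho>0$ while no yields zero.

In Step 1, her current payoff will be $v_\rho$ if her partner becomes willing and zero otherwise. By part 2, the prescribed message makes him willing whenever any message would.

*Choice of $M$:* Under (Public IC), choose $M$ so that $g_\rho<\sum_{k\le M}\delta^k\bar v_\rho$ for both roles. Since $\theta\to1$ as $n\to\infty$, (Receipt IC) holds for all large $n$.

For part (ii), choose an integer $L\ge1$ with $L\bar v_\rho\ge2g_\rho$ for both roles. Let $M=2L$ if $n\ge8L$, and $M=nL$ otherwise. In both cases $\theta M\ge L$ and $M\le8L^2$. So (Receipt IC) holds whenever $\delta\ge\bar\delta:=2^{-1/(8L^2)}$.

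*Reaching the Target:* Suppose everyone follows $\sigma$ from date $t_0$, after an arbitrary history. Let $\tau_1$ end the first connected stretch of matchings starting at $t_0$, and let $T$ end the first one starting at $\tau_1+1$. Both dates have finite means, because the network stays connected when any trader is deleted.

By $\tau_1$, every book contains all passwords of which its owner is not the subject. By $T$, every bulletin contains the passwords of all true meeting claims dated at most $\tau_1$. So (a) holds for everyone from $T$ onward, using the realized schedule through $\tau_1$.

From $t_0$ onward, traders say yes only when willing. Each match therefore plays $\alpha$ or $e$, nobody is recorded as cheating, and all receipts are genuine. Hence (b) and (c) hold from $\max\{T,t_0+M\}$ onward, which proves property 3. If $t_0=1$, they hold from $T$ onward, as property 1 requires.

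Deviations confined to the trading stage leave books and bulletins unchanged. Partners keep identical records, and those who do not cheat receive genuine receipts. A cheater fails (c) for exactly $M$ dates. This proves property 2.

*Speed:* Consider a complete market, and fix distinct traders $a$ and $j$. Let $z$ be the number of traders reached so far from $a$ by chains avoiding $j$, counting $a$. Let $y=N-1-z$, and let $K$ be the number of links between these two groups.

In one population, $K=zy$. In the two-sided market, a reached and an unreached trader on the same side are joined by at least $n-1$ two-step paths avoiding $j$. Each such path contains one of the $K$ links, and each link lies on at most $2n-3$ two-step paths avoiding $j$. So there are at most $2K$ such pairs. In both cases, $K\ge zy/3$.

The number $D$ of traders newly reached at the next date satisfies $D\le z$ and $\mathbb E D=K/n\ge zy/(3(N-1))$. The ratio $\Phi=y/z$ falls by
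$$\frac{(N-1)D}{z(z+D)}\ge\frac{(N-1)D}{2z^2},$$
whose expectation is at least $\Phi/6$. Thus $\mathbb E\Phi_t\le N(5/6)^t$. Since $\Phi_t\ge1/N$ unless $y=0$, a union bound over $(a,j)$ gives
$$\Pr(\tau>t)\le N^4(5/6)^t.$$
It follows that $\mathbb E\tau\le22\ln N+7$. On the path, $\mathbb ET=2\,\mathbb E\tau$. ∎

## 5 Discussion

When enforcement relies on complaints, its strength depends on how quickly they travel, and hence on the size and shape of the network. When it relies on receipts, the speed of communication determines only when cooperation begins. A network of enormous diameter then supports the same long-run trade as a complete market, provided each trader has enough partners and no single trader can cut it in two.

This does not contradict Ali and Miller's negative result, which concerns permanent ostracism with talk before trade. Their model also has Poisson meeting times, whereas I assume one trade per date, so that a missing receipt is noticed. A trader who could conceal that a meeting took place would be harder to discipline, and Proposition 2 does not cover that case.

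The result has other limits. Messages are real numbers, so a password is guessed with probability zero and an infinite list fits in one message. I do not prove an exact result for finite alphabets, or that the off-path beliefs are limits of beliefs under trembles. Communication incentives are weak, as in Ali and Miller's construction. Two colluding traders could swap each other's passwords. Finally, targets must improve on a static equilibrium. That restriction excludes no strictly individually rational outcome in the trading game or the prisoner's dilemma, but it can in other games.

## Appendix A: Beliefs

Fix trader $i$ and a moment within date $t$. A label is *live* if Step 1 of its use date is not complete. The *bundle* of a true meeting claim by an author $a\ne i$ consists of the passwords of all live labels carrying that claim. A book or bulletin contains a draw if it holds it under that draw's own label. Set $B_i(\lambda)=\emptyset$ when $\lambda$ has subject $i$.

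A history is *sound* for $i$ if it satisfies six conditions.

- **(S1)** At every date so far, $i$ was willing if her partner was. If both said yes, her partner was willing if she was.
- **(S2)** Let $\lambda$ be live, with subject $j$ and author $a\ne i$. If $k=a$, or a chain of completed Step 1 exchanges leads from $a$ to $k$ avoiding $j$, then $B_k(\lambda)\cup B_i(\lambda)$ contains the password.
- **(S3)** If $P_k$ contains a password with subject $i$ from some bundle, then $P_k\cup P_i$ contains the whole bundle. This includes $k=i$.
- **(S4)** If the current Step 1 is complete and $i$'s partner is willing, then $\tau\le t$. Moreover, for every $k\ne i$, $P_k\cup P_i$ contains the bundles of all true claims dated at most $\tau$.
- **(S5)** At every completed date, each trader who did not cheat, and whose partner was not $i$, was handed the genuine receipt passwords for all use dates that are still live. In matches without $i$, nobody has said yes while unwilling. At most $2M$ traders other than $i$ have cheated at date $t-M$ or later.
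- **(S6)** Under live labels with subject $i$, books contain only traders' draws, and bulletins contain no draws except passwords of true claims.

By (S1), each of $i$'s matches is on for both partners or for neither, so the two keep identical records of it.

Call a draw *hidden* if its label is live and has subject $i$, with two exceptions. Passwords in $P_i$ are not hidden. Nor are the receipt passwords authored by her actual partner for a completed date at which she did not cheat.

The *description* of a history replaces each hidden draw, and its appearances under its label in messages between other traders, by a pointer to that draw. The description includes $i$'s entire private history. A belief is *sound* if it is concentrated on sound histories and, conditional on the description, the hidden draws are independent and uniform.

**Lemma 2.** *Suppose $i$'s belief is sound and the others follow $\sigma$. Whatever $i$ does, her updated beliefs are almost surely sound, and the four conclusions of Lemma 1 hold.*

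*Proof.* Proceed by induction over steps. A message from $i$ depends only on her private history and her own randomization, so almost surely it contains no hidden draw. I omit "almost surely" below.

*Books and Bulletins:* Book entries with subject $i$ never pass to or from $i$. Authors post only true claims. Under a live meeting label with subject $i$, the only draw that $i$ can send is a password already in $P_i$. So (S6) persists.

For (S2), there is nothing to prove if the password is in $B_i$. Otherwise, each trader already reached differs from $i$, holds the password, and sends it along the next link of any chain avoiding $j$.

For (S3), an author posts a new bundle whole, and a trader other than $i$ sends his whole bulletin. If $i$ sends a password with subject $i$, it is in $P_i$, which then contains the whole bundle. So (S3) persists. These arguments also cover the labels that cease to be live during the step.

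*Willingness:* Let $j$ be her partner at date $u$. Define $E_u$ as the event that $\tau\le u$ and that, just before Step 1, $P_i\cup P_j$ contains the password of $(i,a,r,m_r(a),u)$ for all $a\notin\{i,j\}$ and $r\le\tau$.

Suppose $j$'s condition (a) holds with schedule $m'$. By (S6), each word common to his book and bulletin is the password of a true claim, and it was in $P_i\cup P_j$ before the exchange. So $m'$ assigns the true partner to every trader other than $i$, and is therefore an initial segment of the realized schedule. Hence $E_u$ holds. Conversely, if $E_u$ holds and $i$ sends her bulletin, then (S2) shows that his condition (a) holds with the realized schedule through $\tau$.

Next consider his condition (b). For a date when they were partners, it holds exactly when $i$ did not cheat, since their records agree. For any other date $r$, she must show a draw from his book, and so one that is not hidden. This requires that she did not cheat at $r$ and, by (S5), that she shows the word she was handed. If $\tau\le u$, (S2) shows that this suffices.

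His condition (c) holds exactly when he did not cheat in $W_u$. This proves the characterization in part 2 of Lemma 1.

Now suppose $j$ is willing. The argument for his condition (b) shows that $i$ satisfies (c). By $E_u$ and (S3), and because $j$ holds his own bundles and sends his bulletin, $P_i$ acquires the bundles of all true claims dated at most $\tau$. This gives (S4). By (S2), $B_i$ holds every password with subject $j$, use date $u$, and author other than $i$. So she satisfies (a). She also satisfies (b): $j$ did not cheat in $W_u$, their records agree, and by (S5) the words he shows for third-party dates are genuine. Thus she is willing. Since $j$ says yes only when willing, both halves of (S1) persist.

*Receipts:* The others say yes only when willing and do not cheat. In every match the partners' records agree, so a trader other than $i$ hands genuine passwords to any partner who did not cheat. Hence (S5) persists.

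*Secrecy:* The others use hidden draws only by copying them and testing them for equality. A test between a hidden draw and anything but a copy of itself fails. So the evolution of the description does not depend on the hidden values, except that it acquires the values of draws that cease to be hidden. The remaining draws stay independent and uniform. None of them is sent to $i$: a password that reaches her bulletin, or is handed to her as a receipt, ceases to be hidden at that moment. Her updated belief is therefore sound.

*Independence of $E_u$:* Fix the history so far and all future matchings, and consider a meeting password with subject $i$. Until it enters $P_i$, she cannot send it, while every other holder sends it at every meeting. Once it enters $P_i$, it stays there. So whether it belongs to $P_i\cup P_j$ at date $u$ does not depend on her strategy. Nor does $\tau$.

This completes part 2. Parts 1, 3, and 4 follow from (S1), (S4), and (S5). ∎

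Any sound belief can be used after a surprise. It remains to show that one always exists.

**Lemma 3.** *Every private history of $i$ admits a sound belief, which can be chosen measurably.*

*Proof.* Let $G$ be the set of dates so far at which $i$ was willing. Her private history determines $G$. I construct a random full history that agrees with everything she has seen.

*Matchings:* If $G$ is empty, take any schedule that agrees with her partners. Otherwise, take a schedule that verified her condition (a) at $\min G$, and extend it through $t$ in agreement with her partners. Then $\tau\le\min G$. Assign unobserved roles in any admissible way.

*Draws:* The other traders' draws are independent and uniform, with two exceptions.

1. For a label whose subject and author both differ from $i$, the password is the smallest word she has been sent in a book entry under that label, if there is one.
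2. For each completed date at which she did not cheat, the words she was handed are the genuine receipt passwords.

*Completed Steps of Matches Without $i$:* Book entries and shown words follow $\sigma$. Each bulletin message consists of exactly those meeting passwords whose author is not $i$, whose claim is true in the chosen schedule, and whose label either is now live or has its use date in $G$. Everyone says no and plays $e$.

Closing messages contain genuine passwords, with one exception. If $j$ is $i$'s partner at $u\in G$, then the word handed to him at date $r$ for use at $u$ is the word he actually showed her for $r$.

All these messages are feasible, since talk is cheap.

*Verification:* All draws for meeting labels with subject $i$ are uniform and independent of her private history, so none is in $P_i$. The hidden draws are independent, uniform, and only ever copied. This gives the required distribution, and (S6). Condition (S3) holds because the other traders acquire whole bundles.

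For (S2), entries with subject $i$ have been forwarded as $\sigma$ prescribes. For another subject $j$, the password is in $B_i$ if she has been sent any word under that label. If she has not, then all her completed exchanges were with $j$, since book entries are nonempty. Chains avoiding $j$ then also avoid $i$, and the password has been forwarded along them.

Condition (S5) holds because the exceptional closing messages concern labels that are no longer live. Other traders can have cheated only against $i$, so at most $M+1\le2M$ of them have done so at date $t-M$ or later.

For (S1), I show by induction on $u$ that her partner $j$ was willing at $u$ exactly when $u\in G$. If $u\notin G$, his bulletin contains no draw with subject $i$, use date $u$, and author other than himself. His condition (a) fails.

If $u\in G$, then $\tau\le u$. Chains avoiding $i$ have given him all passwords with subject $i$ in his book. They also show that he met someone other than $i$ before $u$, which supplied his bulletin. So he satisfies (a). By the induction hypothesis, he and $i$ have identical records of their earlier matches. His condition (b) then follows from her condition (c) and the second exception for draws. He satisfies (c) because he never cheated a third party, did not cheat $i$ in $W_u$ by her condition (b), and showed the words he was handed.

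Finally, suppose her current partner is willing. Then $t\in G$ and $\tau\le t$. Every $k\ne i$ has met someone other than $i$ and received all bundles, which gives (S4).

Making each finite choice according to a fixed ordering makes the construction measurable. ∎

**Proof of Lemma 1.** The initial belief is sound. Define later beliefs recursively. Given a sound belief and a move by $i$, take a jointly measurable regular conditional distribution given her next observation. One exists because all spaces are standard Borel. Wherever it fails to be a sound belief consistent with her new private history, replace it by the belief from Lemma 3.

The replacement is measurable, since soundness requires concentration on a Borel set and invariance under the measurable operation of redrawing the hidden words. By Lemma 2, replacement occurs only on a null set of observations, so the result is still a version of the conditional distribution. Every belief in this system is sound, and Lemma 2 gives the four conclusions. ∎

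## Appendix B: Proof of Proposition 1

*Part (i).* Let $i$ replace her date-$t$ action by any rule, and afterward behave as though she had taken the prescribed action. Couple this play with equilibrium play, using the same signals, matchings, roles, and randomizations.

Let $I_0$ consist of her date-$t$ partner, and obtain $I_k$ by adding to $I_{k-1}$ its members' partners at date $t+k$. Then $|I_k|\le2^k$. As long as $i\notin I_k$, every trader outside $I_k$ acts on the same history in both plays, so $i$'s payoff at $t+k$ is unchanged. Since matchings are independent across dates,
$$\Pr(i\in I_k)\le\sum_{l<k}2^l/n<2^k/n.$$
Her expected loss at $t+k$ is at most $\Delta\min\{1,2^k/n\}$. In equilibrium, her current gain cannot exceed the discounted sum of these losses.

*Part (ii).* Define a *tree economy* recursively. To generate a trader's history through date $s$, draw her date-$s$ partner uniformly from her $n$ potential partners. Generate their two histories through $s-1$ independently in the same way, and then play date $s$. A repeated name denotes an independent copy of that trader. The root is $i$, and all other copies follow the equilibrium. The tree through date $s$ has $2^s$ copies.

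In the actual market, reveal backward from date $s$ the meetings that can influence $i$. Each partner is uniform among the potential partners not yet assigned at that date. The two constructions can therefore be coupled to agree unless the tree repeats a name. There are fewer than $2^s$ draws, each repeating a name with probability at most $2^s/n$. So, for any strategy of $i$, the two distributions of her history through $s$ differ by at most $4^s/n$ in total variation.

Now let $i$ replace her date-$t$ action by any rule. She then forms a pretended history. It contains the prescribed action in place of the one she took, followed by closing messages that she draws from their conditional distribution under equilibrium play in the tree. From then on she follows her equilibrium strategy as if this history were real.

In the tree, the pretended history has the equilibrium distribution, and her later partners' histories are independent of it. Her later expected payoffs there are unchanged. Applying the coupling once to equilibrium play and once to the deviation, her expected loss at $t+k$ in the actual market is at most $2\Delta\min\{1,4^{t+k}/n\}$. Discounting and summing gives the bound. ∎
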